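# Lefschetz properties of powers of linear forms dual to geproci sets and grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^3$ be a finite set, not contained in a plane, whose general projection is a complete intersection of type $(a,b)$ with $a\le b$. Let $A$ be the quotient of the polynomial ring by the $d$-th powers of the linear forms dual to $X$. We prove that $A$ has the Weak Lefschetz Property if and only if $d\le a-1$, or $a=b$ and $a-1$ divides $d$. We also find every degree in which it fails. This extends the theorem of Favacchio and Migliore on square grids and proves their conjecture on nonsquare grids. For all grids we compute the Hilbert function of $A$ and classify the Strong Lefschetz Property.

## 1. Introduction

We work over an algebraically closed field $K$ of characteristic zero. Let $S$ be the homogeneous coordinate ring of $\mathbb P^3$ and $R$ the dual polynomial ring. A point $x\in\mathbb P^3$ corresponds to a linear form $\ell_x\in R$. For a finite set $X$ that is *nondegenerate* (not contained in a plane) and $d\ge1$, consider the artinian algebra
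$$A=A_{X,d}=R/(\ell_x^d: x\in X).$$
It has the *Weak Lefschetz Property* (WLP) if multiplication by a general linear form $\ell$ has maximal rank in every degree. It has the *Strong Lefschetz Property* (SLP) if the same holds for all powers of $\ell$.

The set $X$ is *$(a,b)$-geproci* if its projection to $\mathbb P^2$ from a general point is a complete intersection of curves of degrees $a\le b$. Nondegeneracy forces $a\geq2$. The simplest examples are the *$a\times b$ grids*: the intersection of $a$ lines of one ruling of a smooth quadric with $b$ lines of the other. Nondegenerate geproci sets that are not grids exist for $(a,b)=(3,4)$ and for all $4\le a\le b$ [CFF+]. They have not been classified.

### Previous results

Favacchio and Migliore [FM, Theorem A] proved that, for an $a\times a$ grid with $a\ge3$, the algebra $A_{X,d}$ has the WLP if and only if $d\le a-1$ or $(a-1)\mid d$.

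For grids with $a<b$ they proved the WLP when $d\le a-1$, and conjectured that it fails for every $d\ge a$ [FM, Conjecture 8.1]. Failure for $d=a$, and for $d=b$ when $a\ge3$, follows from the unexpected cones of Chiantini and Migliore [CM]. Unexpected cones of degrees $a$ and $b$ are known for many other geproci sets [CFF+, Chapter 7].

Favacchio and Migliore also asked when the WLP holds for an arbitrary geproci set, and when the SLP holds [FM, Questions 8.6 and 8.8]. To my knowledge the results above are the best available; see the December 2026 survey [F, §2.2].

### New results

**Theorem A.** *Let $X\subset \mathbb P^3$ be any nondegenerate $(a,b)$-geproci set, $a\le b$. Let $A=A_{X,d}$ and let $\ell$ be general. Put $m=t-d+1$. The map $\ell:A_{t-1}\to A_t$ fails to have maximal rank if and only if*
$$m\ge1\qquad\text{and}\qquad am\le t\le bm+a-3 .$$
*Consequently, $A$ has the WLP if and only if $d\le a-1$, or $a=b$ and $(a-1)\mid d$.*

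This contains the main theorem of [FM], proves their Conjecture 8.1, and answers their Question 8.6. The case $m=1$ also answers a question from [CFF+] on unexpected cones (Corollary 3.3).

For grids we obtain more. Let $I_X^{(m)}$ be the ideal of forms with multiplicity at least $m$ at each point of $X$; it equals $S$ for $m\le 0$. Call a pair $(i,j)$ of nonnegative integers *$(m,t)$-admissible* if
$$i+j\ge m,\qquad (b-1)i\ge bm-t,\qquad (a-1)j\ge am-t .$$
Let $\rho(m,t)$ be the number of integer pairs $(r,s)$ with $0\le r,s\le t$ for which $(\lfloor r/a\rfloor,\lfloor s/b\rfloor)$ is $(m,t)$-admissible.

**Theorem B.** *For every $a\times b$ grid $X$ with $2\le a\le b$, and all $m,t$,*
$$\dim [I_X^{(m)}]_t=\sum_{e\ge0}\rho(m-e,\,t-2e).$$
*For $m=t-d+1$ this number is $\dim [A_{X,d}]_t$.*

In particular, these Hilbert functions do not depend on the choice of the grid lines.

**Theorem C.** *Let $X$ be an $a\times b$ grid with $2\le a\le b$. Then $A_{X,d}$ has the SLP if and only if*
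$$d\le a-1,\qquad\text{or}\qquad a=b=2,\qquad\text{or}\qquad (a,b,d)=(3,3,4).$$

The case $a=b=2$ is the theorem of Stanley and Watanabe on monomial complete intersections [St, W]. For $d\le a-1$ the algebra is the apolar algebra of a power of a quadric [FM, §3], and I claim no novelty for its SLP. The new content of Theorem C is the sporadic case and the completeness of the list. The SLP for geproci sets other than grids is not classified here.

Two ideas are taken from [FM]: computing the cokernel of $\ell$ by projection (which builds on [MMN]), and studying a grid by restriction to its quadric.

## 2. Duality

We use the standard duality of Emsalem and Iarrobino [EI]. The ring $R$ acts on $S$ by differentiation. A form of degree $t$ is killed by $\ell_x^d$ exactly when it has multiplicity at least $t-d+1$ at $x$. Hence the dual space of $A_t$ is
$$W_t=[I_X^{(t-d+1)}]_t .$$

Let $\ell=\ell_P$. Choose coordinates so that $S=T[z]$, where $T$ is a polynomial ring in three variables and $\ell$ acts as $\partial=\partial/\partial z$. The forms in $T$ define the cones with vertex $P$.

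The transpose of $\ell^{t-s}:A_s\to A_t$ is $\partial^{t-s}:W_t\to W_s$. Therefore
$$\ell^{t-s}:A_s\to A_t\text{ is surjective}\iff W_t\text{ contains no nonzero }\Phi\text{ with }\deg_z\Phi<t-s. \tag{1}$$

Throughout, $n_+=\max(n,0)$.

## 3. Proof of Theorem A

Let $X$ be nondegenerate and $(a,b)$-geproci, and let $P$ be general. Projection from $P$ maps $X$ bijectively onto a reduced set $\Gamma\subset\mathbb P^2$. Its ideal is $J=(F,G)\subset T$, with $\deg F=a$ and $\deg G=b$. We use two standard facts.

**Powers of a complete intersection.** The ideal $J^m$ is unmixed [ZS, Appendix 6], so
$$T\cap I_X^{(m)}=J^m. \tag{2}$$
For $m\geq 1$ it has the resolution
$$0\to\bigoplus_{i+j=m-1}T(-ai-bj-a-b)\to\bigoplus_{i+j=m}T(-ai-bj)\to J^m\to0 .$$
The largest shift on the left is $bm+a$. Hence
$$H^1(\mathbb P^2,\mathcal I_\Gamma^m(t))=0\qquad\text{for } t\ge bm+a-2. \tag{3}$$

**Cayley–Bacharach** (see [EGH]). Put $\sigma=a+b-3\geq 1$. The Hilbert function of $\Gamma$ satisfies $h_\Gamma(n)+h_\Gamma(\sigma-n)=ab$ for $0\le n\le\sigma$. A form of degree $\sigma$ that vanishes at all but one point of $\Gamma$ vanishes on $\Gamma$.

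**Lemma 3.1.** *If $1\le e\le a+b-3$, there is $h\in T_{e-1}$ with $zh\notin T_e+[I_X]_e$.*

*Proof.* Choose vectors representing the points of $X$, and evaluate forms at them. Let $V_n\subset K^X$ be the image of $T_n$, so $\dim V_n=h_\Gamma(n)$.

By Cayley–Bacharach, $V_\sigma$ is a hyperplane $\sum_x c_x\varphi(x)=0$ with every $c_x\ne0$. Thus the bilinear form $\sum_x c_x\varphi(x)\psi(x)$ on $K^X$ is nondegenerate. We have $V_1\subset V_{\sigma-1}^\perp$, and equality holds by dimension.

Suppose the lemma fails, so that $zV_{e-1}\subset V_e$. Multiplying by $V_{\sigma-e}$ gives $zV_{\sigma-1}\subset V_\sigma$. Therefore $z|_X\in V_{\sigma-1}^\perp=V_1$. So $z-w$ vanishes on $X$ for some $w\in T_1$, contradicting nondegeneracy. ∎

**Lemma 3.2.** *Let $n\ge0$, and let $\Phi=zH+H'\in I_X^{(n+1)}$ be homogeneous, with $H,H'\in T$. Then $H,H'\in J^n$. Moreover, for any homogeneous expressions*
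$$H=\sum_{i=0}^n h_iF^iG^{n-i},\qquad H'=\sum_{i=0}^n h'_iF^iG^{n-i}$$
*with coefficients in $T$, every form $zh_i+h_i'$ lies in $I_X$.*

*Proof.* Both $H=\partial\Phi$ and $H'=\Phi-zH$ lie in $T\cap I_X^{(n)}=J^n$.

Since $\Gamma$ is reduced, $F$ and $G$ have linearly independent differentials at each $x\in X$. The part of degree $n$ of the Taylor expansion of $\Phi$ at $x$ is
$$\sum_i (zh_i+h_i')(x)\,(dF_x)^i(dG_x)^{n-i}.$$
It is zero, so each of its coefficients is zero. ∎

*Proof of Theorem A.* If $m\le0$, the map is $\ell:R_{t-1}\to R_t$, which is injective. Assume $m\ge1$, and consider the transpose
$$\partial:[I_X^{(m)}]_t\longrightarrow[I_X^{(m-1)}]_{t-1}.$$

*Step 1: $\partial$ is injective if and only if $t<am$.* By (2), its kernel is $[J^m]_t$.

*Step 2: $\partial$ is surjective if $t\ge bm+a-2$.* Take $\Phi'$ in the target and choose $\Phi\in S_t$ with $\partial\Phi=\Phi'$. Dehomogenize by a linear form in $T$ that vanishes at no point of $X$.

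At each $x\in X$, the Taylor polynomial of $\Phi$ of order $m-1$ has zero $z$-derivative. It is therefore the pullback of a jet at the corresponding point of $\Gamma$. By (3), one form $H\in T_t$ realizes all these jets. Then $\Phi-H\in I_X^{(m)}$ and $\partial(\Phi-H)=\Phi'$.

*Step 3: $\partial$ is not surjective if $a(m-1)+1\le t\le bm+a-3$.* Consider the integer intervals
$$[\,ai+bj+1,\ ai+bj+a+b-3\,],\qquad i+j=m-1,\quad i,j\geq 0.$$
Each has $a+b-3$ elements, and consecutive left endpoints differ by $b-a\le a+b-3$. So they cover the stated range. Hence we can write $t=ai+bj+e$ with $i+j=m-1$ and $1\le e\le a+b-3$.

Choose $h\in T_{e-1}$ as in Lemma 3.1. The form $hF^iG^j$ lies in the target. Suppose it equals $\partial\Phi$ with $\Phi\in[I_X^{(m)}]_t$. Then $\Phi=zhF^iG^j+H'$ with $H'\in T$. Lemma 3.2 gives $zh\in T_e+[I_X]_e$, a contradiction.

Together, the three steps show that maximal rank fails exactly when $am\le t\le bm+a-3$. Since $t=m+d-1$, the WLP fails if and only if some integer $m\ge1$ satisfies
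$$(a-1)m\le d-1\le(b-1)m+a-3. \tag{4}$$

If $d\le a-1$, there is no such $m$. If $d\ge a$, write $d-1=(a-1)q+r$ with $q\ge1$ and $0\le r\le a-2$. The left inequality says $m\le q$, so (4) has a solution if and only if $m=q$ is one. This means
$$r\le (b-a)q+a-3.$$
If $b>a$ this always holds. If $b=a$ it holds unless $r=a-2$, that is, unless $(a-1)\mid d$. ∎

One says that $X$ *admits an unexpected cone of degree $d$* if, for general $P$,
$$\dim[I_X\cap I_P^d]_d>\max\Big\{0,\ \dim[I_X]_d-\binom{d+2}{3}\Big\}.$$
This says exactly that $\partial:[I_X]_d\to S_{d-1}$ does not have maximal rank. So the case $m=1$ of Theorem A gives the following.

**Corollary 3.3.** *A nondegenerate $(a,b)$-geproci set admits an unexpected cone of degree $d$ if and only if $a\le d\le a+b-3$.*

In particular, for $3\le a\le b$ there are always unexpected cones of both degrees $a$ and $b$. This was asked in [CFF+, Chapter 7].

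## 4. Proof of Theorem B

Let $X$ be an $a\times b$ grid on the smooth quadric $\mathcal Q=\{Q=0\}$. Write $S/(Q)=\bigoplus_tB_{t,t}$, where $B=K[x_0,x_1;y_0,y_1]$ is bigraded. Then $X$ is defined on $\mathcal Q$ by squarefree binary forms
$$f(x)=f_1\cdots f_a,\qquad g(y)=g_1\cdots g_b.$$
The curve $L=\{f=0\}$ consists of $a$ disjoint lines, each containing $b$ points of $X$. The curve $M=\{g=0\}$ consists of $b$ disjoint lines, each containing $a$ points of $X$.

Let $\tau_{kl}\in S_1$ be the linear form restricting to $f_kg_l$. It vanishes at exactly those grid points that lie in row $k$ or in column $l$. The product
$$\Pi=\prod_{k,l}\tau_{kl}$$
has degree $ab$, restricts to $f^bg^a$, and has multiplicity $a+b-1$ at each point of $X$.

**Proposition 4.1.** *The image of $[I_X^{(m)}]_t$ in $B_{t,t}$ is*
$$\sum_{(i,j)\ (m,t)\text{-admissible}}f^ig^j\,B_{t-ai,\,t-bj}.$$

This image can be smaller than $[(f,g)^m]_{t,t}$. For example, when $a=b$ the form $fg$ is not in the image of $[I_X^{(2)}]_a$. So the recursion proposed in [FM, Remark 8.4] does not hold in general, and Proposition 4.1 supplies the correction.

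*Proof that Proposition 4.1 implies Theorem B.* Choose a basis $u_0,\dots,u_t$ of $K[x_0,x_1]_t$ such that, for each $i$, the multiples of $f^i$ are spanned by the $u_r$ with $r\ge ai$. Choose a basis $v_0,\dots,v_t$ of $K[y_0,y_1]_t$ in the same way for $g$. The space in Proposition 4.1 is spanned by the products $u_rv_s$ counted by $\rho(m,t)$.

Since $Q$ has multiplicity one at each point of $X$, the kernel of restriction is $Q\,[I_X^{(m-1)}]_{t-2}$. The formula follows by induction on $t$. ∎

### 4.1. A vanishing lemma

For integers $m,d$ and $\alpha,\beta\ge0$, define a sheaf on $\mathbb P^3$ by
$$\mathcal F(m,d;\alpha,\beta)=\big(\mathcal I_X^{m}\cap\mathcal I_L^{m-\beta}\cap\mathcal I_M^{m-\alpha}\big)(t),\qquad t=m+d-1 .$$
Nonpositive powers of an ideal sheaf mean $\mathcal O$.

At a point of $X$ choose local coordinates $u,v,w$ with $\mathcal Q=\{w=0\}$, $L=\{u=w=0\}$ and $M=\{v=w=0\}$. The ideal is then generated by the monomials $u^pv^qw^r$ with
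$$p+q+r\ge m,\qquad p+r\ge m-\beta,\qquad q+r\ge m-\alpha. \tag{5}$$

Put $i=(m-\beta)_+$, $j=(m-\alpha)_+$ and $\mu=(m-i-j)_+$. By (5), restriction to $\mathcal Q$ gives an exact sequence
$$0\to\mathcal F(m-1,d-1;\alpha,\beta)\xrightarrow{\;Q\;}\mathcal F(m,d;\alpha,\beta)\to f^ig^j\cdot\mathcal I_{X/\mathcal Q}^{\mu}(t-ai,t-bj)\to0. \tag{6}$$
We use two reduction steps.

**(Q)** *Suppose $m\ge0$, $d\ge(a-1)\max(\alpha,m-\beta)$ and $d\ge(b-1)\max(\beta,m-\alpha)$. If $H^1(\mathcal F(m-1,d-1;\alpha,\beta))=0$, then $H^1(\mathcal F(m,d;\alpha,\beta))=0$.*

*Proof.* First, $H^1(\mathcal I_{X/\mathcal Q}^\mu(r,s))=0$ whenever $r\ge a\mu-1$ and $s\ge b\mu-1$. Indeed, $H^1(\mathcal O_{\mathcal Q}(r,s))=0$ since $r,s\ge-1$. Also, by Hermite interpolation in each factor, $B_{r,s}$ surjects onto the sections over the finite scheme $\{f^\mu=g^\mu=0\}$. That scheme contains the one defined by $\mathcal I_{X/\mathcal Q}^\mu$.

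Next, $i+\mu=\max(i,m-j)$ is at most $m$ and at most $\max(\alpha,m-\beta)$. Hence
$$a(i+\mu)=(i+\mu)+(a-1)(i+\mu)\le m+d=t+1.$$
Likewise $b(j+\mu)\le t+1$. So the last sheaf in (6) has $H^1=0$. ∎

**(L)** *Suppose $\alpha\ge1$, $d=(a-1)\alpha$ and $m\le\alpha+\beta$. Then $\mathcal F(m,d;\alpha-1,\beta)$ and $\mathcal F(m,d;\alpha,\beta)$ have the same cohomology. The symmetric statement holds for $b$ and $\beta$.*

*Proof.* If $m<\alpha$, the sheaves are equal. Otherwise $j=m-\alpha$, and the quotient of the second sheaf by the first embeds in $(\mathcal I_M^j/\mathcal I_M^{j+1})(t)$. The embedding is an isomorphism away from $X$.

At a point of $X$, the quotient is spanned by the monomials with $q+r=j$ and $p\ge\alpha$. The middle condition in (5) is automatic here, because $\alpha\ge m-\beta$.

A line in $\mathbb P^3$ has conormal bundle $\mathcal O(-1)^2$, and each line of $M$ contains $a$ points of $X$. So on each line of $M$ the quotient is
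$$\mathcal O_{\mathbb P^1}(t-j-a\alpha)^{j+1}=\mathcal O_{\mathbb P^1}(-1)^{j+1},$$
which has no cohomology. ∎

**Lemma 4.2.** *Assume $a,b\ge3$. If $m\le\alpha+\beta-1$, $d\ge(a-1)\alpha$ and $d\ge(b-1)\beta$, then $H^1(\mathcal F(m,d;\alpha,\beta))=0$.*

*Proof.* We use induction on $m$. For $m\le0$ the sheaf is a line bundle on $\mathbb P^3$. Let $m\ge1$; then $d>0$.

Put $\alpha'=\alpha-1$ if $d=(a-1)\alpha$, and $\alpha'=\alpha$ otherwise. Define $\beta'$ in the same way. Then
$$d-1\ge(a-1)\alpha',\qquad d-1\ge(b-1)\beta'.$$
Since $m\le\alpha+\beta-1$, at most two applications of (L) replace $(\alpha,\beta)$ by $(\alpha',\beta')$. We have $m-\beta'\le\alpha$ and $m-\alpha'\le\beta$, so (Q) applies. It remains to show that $H^1(\mathcal F(m-1,d-1;\alpha',\beta'))=0$.

If at most one of $\alpha,\beta$ was lowered, then $m-1\le\alpha'+\beta'-1$, and the induction hypothesis applies.

If both were lowered, then $m-1\le\alpha'+\beta'$. So (Q) applies again and reduces us to $\mathcal F(m-2,d-2;\alpha',\beta')$. Now $m-2\le\alpha'+\beta'-1$. Since $a,b\ge3$, we also have $d-2\ge(a-1)\alpha'$ and $d-2\ge(b-1)\beta'$. The induction hypothesis applies. ∎

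### 4.2. Proof of Proposition 4.1

For $m\le0$ both spaces equal $B_{t,t}$. Assume $m\geq 1$.

**The image is contained in the sum.** Let $0\ne\Phi\in[I_X^{(m)}]_t$ have order exactly $\nu$ along a line of $L$. Expand $\Phi$ in two linear forms defining the line. Some coefficient of order $\nu$ is a nonzero binary form of degree $t-\nu$. It vanishes to order at least $m-\nu$ at $b$ points. Hence $t-\nu\ge b(m-\nu)$, that is, $(b-1)\nu\ge bm-t$. The same argument applies to $M$.

Let $i_0,j_0$ be the least nonnegative integers with $(b-1)i_0\ge bm-t$ and $(a-1)j_0\ge am-t$. We have shown that $\Phi|_{\mathcal Q}=f^{i_0}g^{j_0}h$ for some $h$. The form $h$ has multiplicity at least $\mu=(m-i_0-j_0)_+$ at each point of $X$. Powers of the complete intersection $(f,g)$ are unmixed, so $h\in(f,g)^\mu$. This proves the containment.

**The sum is contained in the image.** Let $(i,j)$ be admissible, with $ai\le t$ and $bj\le t$. We show that every $f^ig^jh\in B_{t,t}$ lifts to $[I_X^{(m)}]_t$. We use induction on $c=i+j-m\ge0$.

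Put $\delta=t-m$. When $c=0$, admissibility says
$$\delta\ge(a-1)i,\qquad\delta\ge(b-1)j. \tag{7}$$

*Case 1: $c=0$ and $a\ge3$.* By (7) and Lemma 4.2, $H^1(\mathcal F(m-1,\delta;i,j))=0$. Apply (6) to $\mathcal F(m,\delta+1;i,j)$. Here $\mu=0$, so every $f^ig^jh$ lifts.

*Case 2: $c=0$ and $a=2$.* Take $f=x_0x_1$. Write $S=K[p_0,p_1,q_0,q_1]$, where $p_n$ restricts to $x_0y_n$ and $q_n$ to $x_1y_n$. It suffices to lift $x_0^rx_1^s\,g^jh(y)$, where $r+s=t$ and $r,s\ge i$. Put
$$j_1=(r-\delta)_+=(m-s)_+,\qquad j_2=(s-\delta)_+=(m-r)_+ .$$
Each is at most $j$. If both are positive, their sum is $m-\delta\le j$ by (7). So $j_1+j_2\le j$ in all cases. Also (7) gives $bj_1\le r$ and $bj_2\le s$.

We can therefore factor $g^jh=\varphi\psi$ with $\deg\varphi=r$, $\deg\psi=s$, $g^{j_1}\mid\varphi$ and $g^{j_2}\mid\psi$. The form $\varphi(p_0,p_1)\psi(q_0,q_1)$ is a lift. Its multiplicity is at least $j_1+s\ge m$ at the grid points on one line of $L$, and at least $j_2+r\ge m$ at those on the other.

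*Case 3: $c\ge1$, $i\ge b$ and $j\ge a$.* The pair $(i-b,j-a)$ is $(m-a-b+1,\,t-ab)$-admissible, with $c$ lowered by one. Lift $f^{i-b}g^{j-a}h$ by induction and multiply by $\Pi$.

*Case 4: $c\ge1$, and $i<b$ or $j<a$.* Then $\min(ai,bj)<ab$. The argument is symmetric in the two rulings, so assume $ai\le bj$. Then $i<b$.

In row $k$ of an $a\times b$ array, mark the columns $(k-1)i+1,\dots,ki$ modulo $b$. Each row has $i$ marks, and column $l$ has $s_l\le\lceil ai/b\rceil\le j$ marks. Let $\Phi_1$ be the product of the $\tau_{kl}$ over the marked positions. It restricts to $f^i\prod_l g_l^{s_l}$ and has multiplicity at least $i+s_l-1$ at the grid point $(k,l)$.

We may assume that $h$ is a monomial. Pair the linear factors in $x$ of $h\prod_l g_l^{j-s_l}$ with its linear factors in $y$, in any way. This lifts it to a product $\Phi_2$ of linear forms, with multiplicity at least $j-s_l$ at $(k,l)$. So $\Phi_1\Phi_2$ lifts $f^ig^jh$ and has multiplicity at least $i+j-1\ge m$ at every grid point. ∎

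## 5. Proof of Theorem C

Let $X$ be a grid and $P$ a general point. Since $Q(P)\neq0$, we may assume $Q$ is monic of degree $2$ in $z$.

If $a=b=2$, then $A$ is a monomial complete intersection after a change of variables, and it has the SLP [St, W]. If $a<b$ and $d\ge a$, the WLP fails by Theorem A. We treat the remaining cases in turn.

### 5.1. The case $d\le a-1$

Suppose $m\ge1$ and $t-m\le a-2$. An admissible pair has $(a-1)(m-j)\le t-m$, so $j\ge m$ and $bj>t$. Hence $\rho(m,t)=0$.

With $\delta=d-1$, it follows that $W_{\delta+m}=Q^mS_{\delta-m}$ for all $m\ge0$. Every nonzero element of this space has $z$-degree at least $2m$. By (1), the map $\ell^{2m}:A_{\delta-m}\to A_{\delta+m}$ is surjective. It is bijective by dimension. Since this holds for all $m\geq0$, the algebra has the SLP.

### 5.2. An auxiliary surface

From now on $a=b\ge3$. Let $E\in S_a$ restrict to $fg$. The curve $fg=0$ on $\mathcal Q$ is singular at each point of $X$, so $dE$ is a multiple of $dQ$ there. For any constant direction $v$, it follows that
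$$\Psi_v=E\,\partial_vQ-Q\,\partial_vE\in[I_X^{(2)}]_{a+1}. \tag{8}$$
Indeed, the differential of $\Psi_v$ at a point of $X$ is $(\partial_vQ)\,dE-(\partial_vE)\,dQ=0$.

Replacing $E$ by its remainder on division by $Q$, we may assume $\deg_zE\le1$. Then $\Psi=E\,\partial Q-Q\,\partial E$ satisfies
$$0\ne\Psi\in[I_X^{(2)}]_{a+1},\qquad\deg_z\Psi\le2 .$$
It is nonzero because it restricts to $fg\,\partial Q$ on $\mathcal Q$.

### 5.3. Failure for $a=b\ge4$ and $d\ge a$

Put $m=d-a+2$ and $t=2m+a-3$, so $t-m=d-1$. The form $Q^{m-2}\Psi\in W_t$ has $z$-degree at most $2m-2<t-(a-2)$. By (1), the map $\ell^{t-a+2}:A_{a-2}\to A_t$ is not surjective. We show that its source is larger than its target.

By Theorem B,
$$\dim A_t=\sum_{n\le m}\rho(n,2n+a-3).$$
The terms with $n\le0$ add up to $\dim S_{a-3}=\binom a3$. For $n\ge1$, both entries $i,j$ of a contributing admissible pair satisfy the inequalities
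$$(a-1)i\ge(a-2)n-a+3,\qquad ai\le2n+a-3. \tag{9}$$

- For $n=1$ there is no solution.
- For $n=2$ we get $i=j=1$, and $\rho(2,a+1)=4$.
- For $n\ge3$ we get $i\ge2$. Eliminating $n$ from (9) gives $(a^2-4a+2)(i-1)\le a-2$. This forces $a=4$ and $i=2$. Then (9) gives $2n=7$, which is impossible.

Therefore
$$\dim A_t=\binom a3+4<\binom{a+1}3=\dim A_{a-2},$$
and the SLP fails.

### 5.4. Failure for $a=b=3$, $d\ge3$, $d\ne4$

For odd $d$ the WLP fails by Theorem A. Write an even $d\ge6$ as $d=2+2\nu+4\kappa$ with $\nu\in\{2,3\}$ and $\kappa\ge0$. Put
$$t=2+4\nu+9\kappa,\qquad m=1+2\nu+5\kappa,$$
so $t-m=d-1$. The form $Q\Psi^\nu\Pi^\kappa$ lies in $W_t$ and has $z$-degree at most $t-2\nu$. By (1), the map $\ell^{t-2\nu+1}:A_{2\nu-1}\to A_t$ is not surjective. Its source has dimension $20$ if $\nu=2$, and $56$ if $\nu=3$.

An $(m-e,t-2e)$-admissible pair has $i,j\ge\lceil(3m-t-e)/2\rceil$. So $\rho(m-e,t-2e)\le(w_e)_+^2$, where
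$$w_e=t-2e+1-3\Big\lceil\frac{3m-t-e}2\Big\rceil .$$
We have $w_0=\nu$, $w_1=\nu+1$ and $w_{e+2}=w_e-1$. Theorem B gives
$$\dim A_t\le\sum_{n=1}^{\nu}n^2+\sum_{n=1}^{\nu+1}n^2=\begin{cases}19&\text{if }\nu=2,\\44&\text{if }\nu=3.\end{cases}$$
So the map is not injective either, and the SLP fails.

### 5.5. The SLP for $(a,b,d)=(3,3,4)$

By Theorem B, the Hilbert function of $A$ is $(1,4,10,20,26,20,6)$. We prove three statements:

1. $\ell^2:A_3\to A_5$ is bijective.
2. $\ell^4:A_2\to A_6$ is surjective.
3. $\ell^5:A_1\to A_6$ is injective.

These imply the SLP. Since $A_s=R_s$ for $s\le3$, the first gives maximal rank for all maps with target of degree at most $5$. The other two give it for all maps with target $A_6$.

For the first statement, let $\Phi\in W_5=[I_X^{(2)}]_5$ have $\deg_z\Phi\le1$. By Lemma 3.2, $\Phi=\Phi_1F+\Phi_2G$ with $\Phi_1,\Phi_2\in[I_X]_2$ of $z$-degree at most $1$. But $[I_X]_2=KQ$ and $\deg_zQ=2$. So $\Phi=0$, and (1) applies.

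The other two statements are open conditions on $P$, so it suffices to check them at one point. For $s\le3$, the kernel of $\partial^{6-s}:W_6\to S_s$ consists of the forms of multiplicity greater than $s$ at $P$. So we need a point $P$ where the $2$-jets of $W_6$ span a space of dimension $6$, and the $1$-jets span a space of dimension $4$.

All $3\times3$ grids are projectively equivalent. In coordinates $(p:q:u:v)$ take
$$X=\{(1:\xi\eta:\xi:\eta):\ \xi^3=\eta^3=1\},\qquad Q=pq-uv,\qquad E=p^3+q^3-u^3-v^3 .$$
On $\mathcal Q$, the form $E$ restricts to $(\xi^3-1)(\eta^3-1)$. By (8), the following quartics lie in $I_X^{(2)}$:
$$\Psi_1=qE-3p^2Q,\quad\Psi_2=pE-3q^2Q,\quad\Psi_3=vE-3u^2Q,\quad\Psi_4=uE-3v^2Q .$$
The sextic $\Theta=E^2-9pqQ^2$ satisfies
$$pq\,\Theta=\Psi_1\,(pE+3q^2Q)-3(q^3-p^3)EQ .$$
The right side lies in $I_X^{(3)}$, and $pq$ vanishes nowhere on $X$. So $\Theta\in I_X^{(3)}$. Hence $Q^3,\ Q\Psi_1,\dots,Q\Psi_4,\ \Theta$ all lie in $W_6$.

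Take $P=(0:0:1:1)$. Use the chart $u=1+w$, $v=1-w$, with local coordinates $p,q,w$. Dividing the six forms by the local unit $Q$ does not change the ranks of their jets. Modulo terms of order three,
$$\begin{aligned}
Q^2&\equiv1-2w^2-2pq, &\qquad -\Theta/Q&\equiv4+28w^2-5pq,\\
\Psi_1&\equiv-2q+3p^2, & \Psi_3&\equiv1+8w-6w^2-3pq,\\
\Psi_2&\equiv-2p+3q^2, & \Psi_4&\equiv1-8w-6w^2-3pq .
\end{aligned}$$
The $1$-jets span $\langle1,p,q,w\rangle$, which proves the third statement.

Consider a linear relation among the six $2$-jets. The linear terms show that $\Psi_1$ and $\Psi_2$ do not occur, and that $\Psi_3$ and $\Psi_4$ have equal coefficients. Comparing the coefficients of $1,w^2,pq$ then shows that the relation is trivial, because
$$\det\begin{pmatrix}1&-2&-2\\1&-6&-3\\4&28&-5\end{pmatrix}=24\ne0 .$$
This proves the second statement and completes the proof of Theorem C. ∎
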